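\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\Mob}{\text{\rm M\"ob}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Flow curves of $H^{3/2}$-vector fields]{Weil-Petersson Teichm\"uller
space: a short proof of the smoothness of flow curves of
$H^{\frac32}$-vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62, 30F60; Secondary 32G15, 46E35}
\keywords{Weil-Petersson Teichm\"uller space; quasiconformal mapping;
area-preserving flow; Sobolev class}

\begin{document}

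\begin{abstract}
Shen and Tang proved a conjecture of Gay-Balmaz and Ratiu: the flow of a
continuous time-dependent $H^{\frac32}$ vector field on the unit circle is a
continuously differentiable curve in the Weil-Petersson class, for the Hilbert
manifold structure of Takhtajan and Teo. We give a short and elementary proof.
An explicit formula extends the vector field to the unit disk so that its flow
preserves hyperbolic area. The Beltrami coefficient of this flow can then be
differentiated in time directly. No information about the derivative of the
circle homeomorphisms is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the flows generated by tangent vectors of the
Weil-Petersson Teichm\"uller space. Let $\Delta$ be the unit disk and $S^1$ its
boundary. The Weil-Petersson class $\WP(S^1)$ consists of the boundary values
of those quasiconformal mappings of $\Delta$ onto itself whose Beltrami
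coefficients $\mu$ satisfy
\begin{equation}
\iint_\Delta\frac{|\mu(z)|^2}{(1-|z|^2)^2}\,dxdy<\infty .
\end{equation}
By the work of Takhtajan-Teo [TT], it is a Hilbert manifold, and its tangent
vectors at the identity are the vector fields of Sobolev class $H^{\frac32}$
(see also [NV], [GR]). Such fields need not be Lipschitz, and the regularity of
their flows was studied by Figalli [Fi]. The following statement was
conjectured by Gay-Balmaz-Ratiu [GR] and proved by Shen-Tang
[ST, Theorem 1.2]. Our purpose is to give it a simpler proof.

\begin{theorem}\label{main}
Let $\lambda\in C^0([0,M],H^{\frac32})$ be a time-dependent vector field on
$S^1$, and let $g(t,\cdot)$ be its flow:
\begin{equation}\label{ode}
\frac{\partial g}{\partial t}(t,\zeta)=\lambda(t,g(t,\zeta)),\qquad
g(0,\zeta)=\zeta .
\end{equation}
Then $g(t,\cdot)\in\WP(S^1)$ for all $t\in[0,M]$, the curve
$t\mapsto g(t,\cdot)$ is continuously differentiable in the Hilbert manifold
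$\WP(S^1)$, and its velocity is
\begin{equation}\label{velocity}
\frac{d}{dt}g(t,\cdot)=\lambda(t,g(t,\cdot)).
\end{equation}
\end{theorem}

The known proof goes through the logarithmic derivative and has two parts.
First, $t\mapsto\log g'(t,\cdot)$ is a $C^1$ curve in $H^{\frac12}$. This is
due to Shen [Sh] and rests on the continuity properties of composition
operators on $H^{\frac12}$. Second, $\log g'\mapsto g$ is a smooth map from
$H^{\frac12}$ to the Weil-Petersson Teichm\"uller space. Shen-Tang [ST] proved
this on the real line, using the extension of Semmes [Se], the John-Nirenberg
inequality and the Douady-Earle extension. Wei-Matsuzaki [WM] later approached
the second part by simultaneous uniformization (see also [Ma]).

We use neither part. Instead of extending each homeomorphism $g(t,\cdot)$ to
the disk, we extend the vector field, which is a linear problem, and integrate
the extension. This gives the following result, in which $\mathcal L(\Delta)$ is
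the Banach space of bounded functions satisfying (1.1), with the norm
\eqref{norm} below.

\begin{theorem}\label{disk}
Let $\lambda$ and $g$ be as in Theorem \ref{main}. Then $g(t,\cdot)$ extends to
a homeomorphism $G_t$ of $\overline\Delta$ whose restriction to $\Delta$ is a
quasiconformal $C^1$ diffeomorphism preserving hyperbolic area. The Beltrami
coefficients $\mu_t$ of $G_t$ form a continuously differentiable curve in
$\mathcal L(\Delta)$, and, with a universal constant $C$,
\begin{equation}\label{bound}
\|\mu_t\|_{\WP}\le C\int_0^t\|\lambda(s,\cdot)\|_{H^{\frac32}}\,ds .
\end{equation}
\end{theorem}

Theorem \ref{main} follows by projecting $\mu_t$ to the Teichm\"uller space.
The proof of Theorem \ref{disk} needs only power series and the basic theory of
ordinary differential equations. Its point is that $|d\mu_t/dt|$ is at most
$|\bar\partial V_t|\circ G_t$, where $V_t$ is the extended field, and that
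composition with an area-preserving map does not change the norm of
$\mathcal L(\Delta)$.

The method has classical sources. Producing quasiconformal mappings as flows of
fields with bounded $\bar\partial$-derivative goes back to Ahlfors and to
Reimann [Re1], and the evolution equation \eqref{mudot} for the Beltrami
coefficient is standard. Airault-Malliavin-Thalmaier [AMT] studied Beltrami
equations along stochastic flows extended from the circle to the disk. The idea
of a divergence-free extension to hyperbolic space comes from the visual
extension of Ahlfors, Thurston [Th] and Reimann [Re2]; see McMullen
[Mc, Appendix B], where it is integrated to volume-preserving maps. Diaf [Di]
treats divergence-free extensions of vector fields on the circle
systematically. Area-preserving extensions of individual Weil-Petersson
homeomorphisms, namely the minimal Lagrangian ones, are studied in [DMSST]. What
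we add is the application to Theorem \ref{main}, with an extension
\eqref{ext} for which every estimate is immediate. The real analytic
equivalence between $H^{\frac12}_{\mathbb R}/\mathbb R$ and the Teichm\"uller
space obtained in [ST] has its own interest; it is neither used nor reproved
here.

\section{Weil-Petersson Teichm\"uller space on the unit circle}

This section fixes the definitions and lists the facts that we quote. We write
$A\lesssim B$ if $A\le CB$ for a universal constant $C$.

Let $\mathcal L(\Delta)$ be the Banach space of measurable functions on $\Delta$
for which
\begin{equation}\label{norm}
\|\mu\|_{\WP}=\|\mu\|_\infty+
\left(\frac1\pi\iint_\Delta\frac{|\mu(z)|^2}{(1-|z|^2)^2}\,dxdy\right)^{\frac12}
\end{equation}
is finite, and let $\mathcal M(\Delta)$ be its open subset
$\{\|\mu\|_\infty<1\}$. We denote by $\mathcal L_0(\Delta)$ the closure in
$\mathcal L(\Delta)$ of the continuous functions with compact support in
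$\Delta$. Its elements are continuous and tend to $0$ as $|z|\to1$, and point
evaluations are bounded functionals on it.

For $\mu\in\mathcal M(\Delta)$, let $f_\mu$ be the quasiconformal self-mapping
of $\Delta$ with Beltrami coefficient $\mu$ that fixes $1,-1,-i$, and put
$\Phi(\mu)=f_\mu|_{S^1}$. The image $T_0$ of $\Phi$ is the Weil-Petersson
Teichm\"uller space. Its manifold structure is characterized as follows.

\begin{proposition}[{[TT]; see [Sh, Proposition 2.1]}]\label{structure}
The Takhtajan-Teo structure is the unique complex Hilbert manifold structure on
$T_0$ for which $\Phi:\mathcal M(\Delta)\to T_0$ is a holomorphic split
submersion.
\end{proposition}

Let $\Mob(S^1)$ be the Lie group of M\"obius transformations of $\Delta$. Each
element of $\WP(S^1)$ factors uniquely as $m\circ h$ with $m\in\Mob(S^1)$ and
$h\in T_0$, and $\WP(S^1)$ carries the real Hilbert manifold structure of the
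product $\Mob(S^1)\times T_0$ (see [GR]).

For fixed $\zeta\in S^1$, the point $f_\mu(\zeta)$ depends real analytically on
$\mu$ by the Ahlfors-Bers theorem [AB]. Since $\Phi$ has local holomorphic
sections, the evaluation $e_\zeta(g)=g(\zeta)$ is smooth on $\WP(S^1)$. As
usual, a tangent vector $X$ of $\WP(S^1)$ is identified with the function
$\zeta\mapsto de_\zeta(X)$ on $S^1$. This is the identification that makes the
tangent space at the identity a space of vector fields, and \eqref{velocity} is
understood in this sense, as in [ST].

The space $H^{\frac32}$ consists of the functions
$u=\sum_{n\in\mathbb Z}a_n\zeta^n$ on $S^1$ with
\[
\|u\|^2=\|u\|_{H^{\frac32}}^2=\sum_{n\in\mathbb Z}(1+|n|^3)|a_n|^2<\infty .
\]
A vector field on $S^1$ has the form $i\zeta u(\zeta)$ with $u$ real, and
multiplication by $i\zeta$ is an isomorphism of $H^{\frac32}$. Thus the
hypothesis of Theorem \ref{main} says that
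\begin{equation}\label{ut}
\lambda(t,\zeta)=i\zeta u_t(\zeta),\qquad u_t\ \text{real},\qquad
t\mapsto u_t\in H^{\frac32}\ \text{continuous}.
\end{equation}
(Using the homogeneous semi-norm changes nothing, since each Fourier
coefficient of a continuous vector field is continuous in $t$.)

Finally we recall Osgood's uniqueness criterion and the standard theorems on
dependence on initial values.

\begin{proposition}[{[Ha, Chapters II, III and V]}]\label{osgood}
Let $V_t(z)$ be bounded and continuous on $[0,M]\times\mathbb C$, and suppose
that, for some constant $L$,
\[
|V_t(z)-V_t(w)|\le L|z-w|\log\frac e{|z-w|},\qquad 0<|z-w|\le1 .
\]
Then exactly one solution of $\dot z=V_t(z)$, defined on $[0,M]$, passes through
each point of $[0,M]\times\mathbb C$. The flow maps $G_t$ are homeomorphisms of
$\mathbb C$, and $G_t(z)$ is continuous in $(t,z)$. If every $G_t$ preserves an
open set $\Omega$ and $V_t$ has first derivatives in $z$ that are continuous on
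$[0,M]\times\Omega$, then so has $G_t$, and
$\frac d{dt}DG_t=(DV_t\circ G_t)\,DG_t$ in $\Omega$.
\end{proposition}

\section{A divergence-free extension of vector fields}

Let $u=\sum a_n\zeta^n\in H^{\frac32}$ be real-valued, and put
$F(z)=\frac12a_0+\sum_{n\ge1}a_nz^n$. Since $\sum|a_n|\lesssim\|u\|$, the
function $F$ is continuous on $\overline\Delta$, $|F|\lesssim\|u\|$, and
$u=F+\overline F$ on $S^1$. Define
\begin{equation}\label{ext}
Eu(z)=iz\bigl(F(z)+\overline{F(z)}\bigr)+i(1-|z|^2)\overline{F'(z)},
\qquad z\in\Delta .
\end{equation}
Up to a constant factor, this is the Hamiltonian vector field of the function
$(F+\overline F)/(1-|z|^2)$ for the hyperbolic area form. The operator $E$ is
real linear.

\begin{lemma}\label{lem}
The vector field $V=Eu$ has the following properties.

{\rm(a)} $(1-|z|^2)\Re\partial V+2\Re(\bar zV)=0$ in $\Delta$.

{\rm(b)} $\bar\partial V\in\mathcal L_0(\Delta)$ and
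$\|\bar\partial V\|_{\WP}\le2\|u\|$.

{\rm(c)} $V$ extends continuously to $\overline\Delta$, with
$V(\zeta)=i\zeta u(\zeta)$ on $S^1$. Moreover,
\begin{gather}
|V(z)|\lesssim\|u\|,\qquad
|\partial V(z)|+|\bar\partial V(z)|\lesssim\|u\|\log\frac e{1-|z|},
\qquad z\in\Delta,\label{grad}\\
|V(z)-V(w)|\lesssim\|u\|\,|z-w|\log\frac e{|z-w|},
\qquad z,w\in\overline\Delta,\quad 0<|z-w|\le1.\label{loglip}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{ext} we compute
\begin{equation}\label{der}
\begin{gathered}
\bar\partial V=i(1-|z|^2)\overline{F''},\qquad
\partial V=2i\Re F-2\Im(zF'),\\
\Re(\bar zV)=(1-|z|^2)\Im(zF').
\end{gathered}
\end{equation}
The last two identities give (a).

By Parseval's formula and the Cauchy-Schwarz inequality,
\begin{gather}
\frac1\pi\iint_\Delta|F''|^2\,dxdy=\sum_{n\ge2}n^2(n-1)|a_n|^2\le\|u\|^2,
\notag\\
|F''(z)|^2\le\|u\|^2\sum_{n\ge2}(n-1)|z|^{2(n-2)}
=\frac{\|u\|^2}{(1-|z|^2)^2}.\label{F2}
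\end{gather}
Hence $\|\bar\partial V\|_{\WP}\le2\|u\|$. If $u$ is a trigonometric
polynomial, then $\bar\partial V=O(1-|z|)$, and cutting it off near $S^1$ shows
that it lies in $\mathcal L_0(\Delta)$. Such $u$ are dense, so (b) follows.

Integrating the bound \eqref{F2} for $|F''|$ along a radius gives
$|F'(z)|\le\|u\|\log\frac e{1-|z|}$. Thus the last term of \eqref{ext} tends to
$0$ as $|z|\to1$, which gives the boundary values, and \eqref{grad} follows from
\eqref{ext} and \eqref{der}. For \eqref{loglip} we use the familiar argument of
Hardy and Littlewood. Put $\delta=|z-w|$ and integrate the derivative of $V$
along the three segments joining $z$, $(1-\delta)z$, $(1-\delta)w$ and $w$. By
\eqref{grad},
\[
|V(z)-V(w)|\lesssim\|u\|\left(2\int_0^\delta\log\frac es\,ds
+\delta\log\frac e\delta\right)\lesssim\|u\|\,\delta\log\frac e\delta .
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{disk}}

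With $u_t$ as in \eqref{ut}, put $V_t=Eu_t$ and $\nu_t=\bar\partial V_t$. Apply
Lemma \ref{lem} to $u_t-u_s$. It shows that $V_t(z)$ is continuous on
$[0,M]\times\overline\Delta$, that its first derivatives in $z$ are continuous
on $[0,M]\times\Delta$, and that $t\mapsto\nu_t$ is continuous in
$\mathcal L_0(\Delta)$.

\medskip
\noindent{\bf Step 1. The flow in the disk.}
Set $V_t(z)=V_t(z/|z|)$ for $|z|>1$. The radial retraction of $\mathbb C$ onto
$\overline\Delta$ does not increase distances, so by \eqref{loglip} Proposition
\ref{osgood} applies and yields a flow $G_t$ of homeomorphisms of $\mathbb C$.
For $|z|>1$ we have $\Re(\bar zV_t)=0$, so $G_t$ maps each circle $|z|=r>1$ onto
itself. Being a homeomorphism, it therefore maps $S^1$ onto $S^1$ and $\Delta$
onto $\Delta$. Since $V_t=\lambda(t,\cdot)$ on $S^1$, equation \eqref{ode} has
the unique solution $g(t,\cdot)=G_t|_{S^1}$.

\medskip
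\noindent{\bf Step 2. The Jacobian and the Beltrami coefficient.}
Fix $z\in\Delta$. Write $p=\partial G_t(z)$, $q=\bar\partial G_t(z)$,
$A=\partial V_t(G_t(z))$ and $B=\nu_t(G_t(z))$, and let $J=|p|^2-|q|^2$ be the
Jacobian. The variational equation reads
\begin{equation}\label{var}
\dot p=Ap+B\bar q,\qquad \dot q=Aq+B\bar p,\qquad p(0)=1,\quad q(0)=0 .
\end{equation}
It gives $\dot J=2(\Re A)J$. On the other hand, by Lemma \ref{lem}(a),
\[
\frac d{dt}\bigl(1-|G_t(z)|^2\bigr)
=-2\Re\bigl(\overline{G_t(z)}\,V_t(G_t(z))\bigr)
=(\Re A)\bigl(1-|G_t(z)|^2\bigr).
\]
Comparing these two linear equations, we get
\begin{equation}\label{area}
J=\frac{(1-|G_t(z)|^2)^2}{(1-|z|^2)^2}.
\end{equation}
So $G_t$ is a sense-preserving $C^1$ diffeomorphism of $\Delta$ that preserves
hyperbolic area. In particular $p\ne0$, and $\mu_t(z)=q/p$ satisfies
$|\mu_t(z)|<1$. By \eqref{var} again,
\begin{equation}\label{mudot}
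\frac{\partial}{\partial t}\mu_t(z)=\frac{\dot qp-q\dot p}{p^2}
=\frac J{p^2}\,B=(U_t\nu_t)(z),
\end{equation}
where $U_t$ is the linear operator
\[
U_t\nu=(1-|\mu_t|^2)\,\frac{\overline{\partial G_t}}{\partial G_t}\,
(\nu\circ G_t),\qquad \nu\in\mathcal L_0(\Delta).
\]
We have $|U_t\nu|\le|\nu\circ G_t|$, so \eqref{area} and a change of variables
give
\begin{equation}\label{contr}
\|U_t\nu\|_{\WP}\le\|\nu\|_{\WP}.
\end{equation}

\medskip
\noindent{\bf Step 3. Differentiability in norm.}
We claim that $t\mapsto U_t\nu$ is a continuous curve in $\mathcal L_0(\Delta)$
for each $\nu\in\mathcal L_0(\Delta)$. By \eqref{contr} and density, we may
assume that $\nu$ is continuous with compact support in $\Delta$. The set
\[
\{(t,z)\in[0,M]\times\overline\Delta:\ G_t(z)\in\supp\nu\}
\]
is compact and does not meet $[0,M]\times S^1$. Hence the continuous function
$(t,z)\mapsto(U_t\nu)(z)$ vanishes for $|z|\ge r$, with some $r<1$, and is
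uniformly continuous. The weight in \eqref{norm} is bounded on $|z|\le r$, so
the claim follows.

As $t\to s$, the claim and \eqref{contr} give
\[
\|U_t\nu_t-U_s\nu_s\|_{\WP}\le\|\nu_t-\nu_s\|_{\WP}
+\|U_t\nu_s-U_s\nu_s\|_{\WP}\to0 .
\]
Thus $t\mapsto U_t\nu_t$ is continuous, and it has a Riemann integral in the
Banach space $\mathcal L_0(\Delta)$. Evaluating at each $z\in\Delta$ and using
\eqref{mudot} and $\mu_0=0$, we find
\begin{equation}\label{int}
\mu_t=\int_0^tU_s\nu_s\,ds .
\end{equation}
Therefore $t\mapsto\mu_t$ is a $C^1$ curve in $\mathcal L_0(\Delta)$, and
\eqref{bound} follows from \eqref{contr} and Lemma \ref{lem}(b). Finally,
$|\mu_t|$ is continuous, is less than $1$ at every point, and tends to $0$ at
$S^1$. So $\|\mu_t\|_\infty<1$, and $G_t$ is quasiconformal. \qed

\section{Proof of Theorem \ref{main}}

By Theorem \ref{disk}, $g(t,\cdot)\in\WP(S^1)$ and $t\mapsto\mu_t$ is a $C^1$
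curve in $\mathcal M(\Delta)$. The mappings $G_t$ and $f_{\mu_t}$ have the same
Beltrami coefficient, so
\[
g(t,\cdot)=m_t\circ\Phi(\mu_t),\qquad m_t\in\Mob(S^1).
\]
The curve $\Phi(\mu_t)$ is $C^1$ in $T_0$ because $\Phi$ is holomorphic
(Proposition \ref{structure}). The M\"obius transformation $m_t$ sends
$1,-1,-i$ to the three distinct points $g(t,1)$, $g(t,-1)$, $g(t,-i)$. It
depends smoothly on these points, and they are $C^1$ in $t$ by \eqref{ode}.
Hence $m_t$ is $C^1$ as well, and $g(t,\cdot)$ is a $C^1$ curve in $\WP(S^1)$.
For each $\zeta\in S^1$, the chain rule and \eqref{ode} give
\[
de_\zeta\Bigl(\frac d{dt}g(t,\cdot)\Bigr)
=\frac{\partial g}{\partial t}(t,\zeta)=\lambda(t,g(t,\zeta)),
\]
which is \eqref{velocity}. \qed

\begin{remark}
The velocity can also be read off in terms of Beltrami differentials. The
formula defining $U_t$ is the differential of right translation by $G_t$ (see
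[TT]), and $\nu_t=\bar\partial V_t$ represents the vector field
$V_t|_{S^1}=\lambda(t,\cdot)$ modulo M\"obius fields. So the identity
$\dot\mu_t=U_t\nu_t$, which holds in $\mathcal L(\Delta)$ by \eqref{int}, says
that the velocity in $T_0$ is the right translate of $\lambda(t,\cdot)$.
\end{remark}

\end{document}
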